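\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Avoiding right angles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bursics, Matolcsi, Pach and Schrettner proved that for odd $q$ a subset of $\F_q^n$ without right angles has at most $4(q-1)q\binom{n+q-2}{q-2}+2q$ elements. We give a proof of a few lines, based on one polynomial and a dimension count, which yields the stronger bound $\binom{n+q-2}{q-2}+2$.

A separate short argument lowers the exponent of $n$ from $q-2$ to at most $\lfloor 2(q-1)/3\rfloor$. This determines the order of magnitude for $q=5$.
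\end{abstract}

\maketitle

\section{Introduction}

This note is about the size of point sets over a finite field in which no triangle has a right angle.

Throughout, $q$ is a power of an odd prime. Three distinct points $x,y,z\in\F_q^n$ form a {\it right angle} at $z$ if
$$\langle x-z,y-z\rangle=0.$$
We write $R(n,q)$ for the maximum of $|A|$ over the sets $A\subseteq\F_q^n$ in which no three points form a right angle.

The estimate $R(n,q)=O(q^{(n+2)/3})$ is due to Bennett \cite{Bennett}. A bound polynomial in $n$ was found by Ge and Shangguan \cite{Ge}, who obtained
$$R(n,q)\le\binom{n+q}{q-1}+3$$
and conjectured that $n^{q-1}$ is the true order for fixed $q$. Naslund \cite{Naslund} sharpened the lower order terms. Bursics, Matolcsi, Pach and Schrettner \cite{BMPS} then disproved the conjecture by showing that
\begin{equation}\label{eq-BMPS}
R(n,q)\le 4(q-1)q\binom{n+q-2}{q-2}+2q.
\end{equation}

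Their proof is the only one of \eqref{eq-BMPS} that we know of. It passes to the points of $A$ with the most frequent value of $\langle x,x\rangle$ and partitions them according to their dot product with a chosen point. One exceptional class is partitioned again with the help of a second point, and each resulting class is bounded by a slice rank lemma.

Our main purpose is to show that none of these steps is needed. A direct dimension count on the whole of $A$ gives the following, which contains \eqref{eq-BMPS} for every $n$ and every odd prime power $q$.

\begin{theorem}\label{thm-main}
Let $q$ be an odd prime power. If $A\subseteq\F_q^n$ contains no right angle, then
$$|A|\le\binom{n+q-2}{q-2}+2.$$
\end{theorem}

The idea is that for distinct $a,b\in A$ the hyperplanes through $a$ and through $b$ perpendicular to $a-b$ contain no third point of $A$. The indicator function of a hyperplane has degree $q-1$. These two hyperplanes are parallel, so the difference of their indicators has degree at most $q-2$.

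Saving one degree by excluding right angles at two vertices of a triangle is the idea of \cite{BMPS}. That paper also observes, for another purpose, that a triangle with three self-orthogonal sides is right-angled. The same pair of hyperplanes is familiar from the work of Danzer and Gr\"unbaum \cite{DG} on obtuse angles in Euclidean space. What we add is to read their difference as a linear relation between $a$ and $b$, which makes all the partitioning unnecessary.

Theorem~\ref{thm-main} and its proof are independent of the rest of the note. If one is willing to use the slice rank method, then the exponent can be improved as well.

\begin{theorem}\label{thm-exponent}
Let $q=p^r$, where $p$ is an odd prime, and let $d=\lfloor 2r(p-1)/3\rfloor$. If $A\subseteq\F_q^n$ contains no right angle, then
$$|A|\le 3q\binom{rn+d}{d}+1.$$
\end{theorem}

Here $d\le 2(q-1)/3$, which is less than $q-2$ for every $q\ge5$. We have not found this bound in the literature. For prime $q$, sets of order $n^{\lceil (q-1)/3\rceil}$ without right angles are constructed in \cite{BMPS}, where the correct exponent is left open for $q>3$. For $q=5$ the two exponents now agree.

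\begin{corollary}\label{cor-five}
We have $R(n,5)=\Theta(n^2)$.
\end{corollary}

\section{Notation and preliminaries}

\subsection{Notation.}
For $x,y\in\F_q^n$ we put $\langle x,y\rangle=\sum_{i=1}^n x_iy_i$ and $Q(x)=\langle x,x\rangle$. The function $\delta_a$ takes the value $1$ at $a$ and $0$ elsewhere. Recall that $t^{q-1}=1$ for every nonzero $t\in\F_q$, and that there are $\binom{m+k}{k}$ monomials of degree at most $k$ in $m$ variables.

\subsection{Slice rank method.}
This subsection is not used for Theorem~\ref{thm-main}. For Theorem~\ref{thm-exponent} we need Tao's formulation of the method of Croot, Lev and Pach \cite{CLP} and of Ellenberg and Gijswijt \cite{EG}. A {\it slice} on $B^3$ is a function of the form $g(x)h(y,z)$, $g(y)h(x,z)$ or $g(z)h(x,y)$.

\begin{lemma}[Tao \cite{Tao}; see also {\cite[Lemma 4.7]{BCC}}]\label{lem-Tao}
Let $B$ be a finite set. Over any field, if the function $(x,y,z)\mapsto\delta_z(x)\delta_z(y)$ on $B^3$ is a sum of $m$ slices, then $|B|\le m$.
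\end{lemma}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $V$ be the space of functions $A\to\F_q$ given by polynomials of degree at most $q-2$. For a pair $a,b\in A$ with $Q(a-b)\ne0$, consider
$$f(x)=\langle x-b,a-b\rangle^{q-1}-\langle x-a,a-b\rangle^{q-1}.$$
The terms of degree $q-1$ cancel, so $f|_A\in V$. We have $f(a)=1$ and $f(b)=-1$. For any other $x\in A$ both dot products are nonzero, as the triangle $abx$ has no right angle at $b$ or at $a$, so $f(x)=1-1=0$. Thus $\delta_a-\delta_b\in V$.

Any three distinct points $a,b,c\in A$ include such a pair, because
\begin{equation}\label{eq-cos}
Q(a-c)+Q(b-c)-Q(a-b)=2\langle a-c,b-c\rangle\ne0.
\end{equation}
Hence the functions $\delta_a$ $(a\in A)$ lie in at most two cosets of $V$. They are linearly independent, so
\[
|A|\le\dim V+2\le\binom{n+q-2}{q-2}+2.\qedhere
\]
\end{proof}

\begin{remark}
The standard basis contains no right angle, so Theorem~\ref{thm-main} gives $n\le R(n,3)\le n+3$. The same example shows that the theorem would be false for $q=2$. The proof needs $q$ to be odd only in \eqref{eq-cos}.
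\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-exponent}]
We may assume that $A$ is nonempty. First we remove the self-orthogonal differences, much as in \cite{BMPS}. Fix $u\in A$, and choose $B\subseteq A\setminus\{u\}$ with $|B|\ge(|A|-1)/q$ on which $Q(x-u)$ is constant. For distinct $x,y\in B$ we have
$$Q(x-y)=Q(x-y)+Q(u-y)-Q(x-u)=2\langle x-y,u-y\rangle\ne0.$$

Therefore, for $x,y,z\in B$, the dot product $\langle x-z,y-z\rangle$ vanishes exactly when $z=x$ or $z=y$. Its $(q-1)$st power is thus $(1-\delta_z(x))(1-\delta_z(y))$, that is,
\begin{equation}\label{eq-diag}
\delta_z(x)\delta_z(y)=\langle x-z,y-z\rangle^{q-1}-1+\delta_z(x)+\delta_z(y)
\end{equation}
on $B^3$. Ge and Shangguan \cite{Ge} use a similar identity on $A^3$, in which the power is multiplied by the indicator of $x\ne y$. Without that factor we are free to slice in all three variables.

Since $q-1=(p-1)(1+p+\dots+p^{r-1})$ and $t\mapsto t^p$ is a field automorphism,
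\begin{equation}\label{eq-frob}
\langle x-z,y-z\rangle^{q-1}=\prod_{j=0}^{r-1}\left(\sum_{i=1}^n\big(x_i^{p^j}-z_i^{p^j}\big)\big(y_i^{p^j}-z_i^{p^j}\big)\right)^{p-1}.
\end{equation}
(This factorization is a standard device for computing $p$-ranks, see for instance \cite{BM}.) Let $\mathcal M$ be the set of monomials of degree at most $d$ in the $rn$ functions $x\mapsto x_i^{p^j}$, where $1\le i\le n$ and $0\le j<r$. Then $1\in\mathcal M$ and $|\mathcal M|\le\binom{rn+d}{d}$.

Each term in the expansion of \eqref{eq-frob} is a constant times $2r(p-1)$ factors of the form $x_i^{p^j}$, $y_i^{p^j}$ or $z_i^{p^j}$. One of $x,y,z$ supplies at most $d$ of these factors, so the term is a slice with $g\in\mathcal M$. The last three terms of \eqref{eq-diag} are slices with $g=1$, as each of them omits a variable. Collecting the slices that have the same $g$ in the same variable, we write $\delta_z(x)\delta_z(y)$ as a sum of at most $3|\mathcal M|$ slices. By Lemma~\ref{lem-Tao},
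\[
|A|\le q|B|+1\le 3q\binom{rn+d}{d}+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-five}]
Theorem~\ref{thm-exponent} gives $R(n,5)\le15\binom{n+2}{2}+1$.

For the lower bound we recall the construction of \cite{BMPS} in an explicit form. Let $n\ge3$ and $m=\lfloor n/3\rfloor$, and label $3m$ of the coordinates by $\{1,2,3\}\times\Z_m$. Any two of the $m^2$ triples
$$\{(1,i),(2,j),(3,i+j)\}\qquad(i,j\in\Z_m)$$
share at most one element. If $x,y,z$ are the characteristic vectors of three distinct triples $X,Y,Z$, then over the integers
$$\langle x-z,y-z\rangle=3+|X\cap Y|-|X\cap Z|-|Y\cap Z|\in\{1,2,3,4\}.$$
This is nonzero modulo $5$, so $R(n,5)\ge\lfloor n/3\rfloor^2$.
\end{proof}

\section{Concluding remarks}

For prime $q$ the exponent of $n$ in $R(n,q)$ lies between $\lceil(q-1)/3\rceil$ and $\lfloor2(q-1)/3\rfloor$. These values coincide only for $q=3$ and $q=5$. For $q=7$ they are $2$ and $4$, and we do not know the correct exponent.

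The proof of Theorem~\ref{thm-exponent} loses a factor of $q$ in passing to a subset, whereas in Theorem~\ref{thm-main} the self-orthogonal differences cost only an additive constant. It would be good to have an argument that combines the exponent of the former with this feature of the latter.

\end{document}
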